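\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\bfZ{{\bf Z}}
\def\bfR{{\bf R}}
\def\bfC{{\bf C}}
\def\bfP{{\bf P}}
\def\calF{{\mathcal F}}
\def\calB{{\mathcal B}}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{conj}[theor]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{exam}[theor]{Example}

\begin{document}

\title{Toric strong factorization up to finitely many types of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oda conjectured that two smooth toric varieties whose fans have the same support admit a common iterated blowup along smooth invariant centers. This has just been proved in dimension three and is open in higher dimensions. We show that it holds in every dimension $n$ if, in addition to blowups, one allows isomorphisms in codimension one whose local models belong to a finite list depending only on $n$. All varieties in the factorization are smooth, and no divisor is contracted on the way to the common model. The same is true for toroidal maps. The proof rests on a canonical fan attached to a quadratic form. This fan also gives toric resolution with linear growth of weights, and determines, up to a constant factor, the worst-case length of toric weak factorization.
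\end{abstract}

\maketitle

\section{Introduction}

\subsection{The strong factorization conjecture}
The semistable reduction theorem of Adiprasito, Liu and Temkin \cite{ALT} gives the best normal form for a dominant morphism in characteristic zero when arbitrary modifications of the source and alterations of the base are permitted. For a birational morphism this freedom makes the problem empty, and the meaningful question is what can be done by blowing up smooth centers. Hironaka \cite{Hir} asked whether any birational map of smooth projective varieties is a sequence of such blowups followed by a sequence of blowdowns. As with semistable reduction, there is a hard problem about subdivisions of conical complexes at the core. It was isolated by Oda \cite{Oda}.

\begin{conj}\label{conj:Oda}
Any two regular fans with the same support have a common iterated blowup.
\end{conj}

\subsection{Previous works}
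W{\l}odarczyk \cite{Wlo} and Morelli \cite{Mor}, see also \cite{AMR}, proved the weak form of the conjecture, in which blowups and blowdowns may alternate. It was extended to all smooth complete varieties of characteristic zero in \cite{AKMW}. Karu \cite{Karu} proved the strong form locally along a valuation, and Da Silva and Karu \cite{DSK} studied a conjectural global algorithm.

There has been recent progress of three kinds. First, Adiprasito and Pak \cite{AP} obtained strong factorization in all dimensions by \emph{weighted} blowups. Their intermediate varieties are singular, and no bound on the weights or on the singularities is obtained. Second, Tschinkel and Zhang \cite{TZ} proved Conjecture~\ref{conj:Oda} in dimension three. Third, one can allow flips. Reid's toric minimal model program \cite{Reid} decomposes a projective birational toric morphism into divisorial contractions and flips, again with no bound on their types. In dimension three, Xie \cite{Xie} showed that smooth blowdowns and smooth flops suffice.

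\subsection{Main results}
Our main result, Theorem~\ref{mainth}, states that Conjecture~\ref{conj:Oda} holds in every dimension up to a finite list of flips. That is, two regular fans with the same support have a common refinement which is reached from each of them by blowups of codimension two and by transformations that keep the fan regular, preserve its rays, and belong to finitely many local types in each dimension. Theorem~\ref{toroidalth} is the translation to toric and toroidal varieties. We do not know how to eliminate the flips, so Conjecture~\ref{conj:Oda} itself remains open for $n\ge4$. Nor do we treat non-toroidal maps.

The method is effective. Define the weight of a regular fan in $\bfR^n$ as the largest norm of an exponent of a coordinate monomial on one of its charts. Theorem~\ref{resth} resolves all monomials of norm at most $R$ by a single regular projective fan of weight $O(R)$. Theorem~\ref{boundth} connects any two regular fans of weight at most $R$ with the same support by $O(R^{n(n-1)})$ ordinary blowups and blowdowns, through fans of weight $O(R)$. The exponent is optimal by Proposition~\ref{lowerprop}.

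Here is the idea of the proof. The subdivision algorithms of \cite{KKMS}, \cite{Mor} and \cite{ALT} lower indices one lattice point at a time, and the complexity of the cones builds up along the way. We construct instead, in a single step, a fan $\calF(q)$ attached to a quadratic form $q$. Its cones are spanned by minimal vectors of the forms $q-x^2$ with $x$ linear, so they have finitely many types. It refines any given fan once $q$ is large. When $q$ increases, a natural function $e_q$ on the lattice decreases. Hence the sets $\{e_q\le C\}$ only grow, and we use them as the vertex sets of our regular fans.

Several ingredients are classical. The finiteness of configurations of minimal vectors goes back to Minkowski and Voronoi \cite{Vor}. Rank one deformations of quadratic forms were used in Diophantine approximation by Hermite and by Lagarias \cite{Lag}, and $\calF(q)$ is a relative of the convex hull construction of Epstein and Penner \cite{EP}. Lemma~\ref{insertlem} is the usual Farey insertion argument.

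\section{Conical complexes}\label{conicalsec}

\subsection{Blowups and flips}

\subsubsection{Terminology}
We use conical complexes as in \cite[\S2.1]{ALT}. Each cone $\sigma$ is strictly convex, rational and full-dimensional for a lattice $N_\sigma$, whose dual is $M_\sigma$. A fan in a lattice $N$ is a special case. The \emph{vertices} of a complex are the primitive generators of its rays. A complex is \emph{regular} if the vertices of each cone $\sigma$ form a basis of $N_\sigma$, and a \emph{resolution} is a regular subdivision.

A subdivision of $\Delta$ is \emph{projective} if it is given by the domains of linearity of a piecewise linear function that is convex on each cone of $\Delta$. Star subdivisions are projective, and so are compositions of projective subdivisions. If $Z$ is projective over $\Delta$, then the same function shows that it is projective over any intermediate subdivision.

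A \emph{blowup} of a regular complex is the star subdivision at the sum of the vertices of a cone of dimension at least two. It is an \emph{edge blowup} if this cone has dimension two. The inverse of a blowup is a \emph{blowdown}.

\begin{defin}
The \emph{complexity} of a subdivision $Z$ of $\Delta$ is the maximum of $|\det(v_1,\dots,v_k)|$, where $\sigma\in\Delta$ is any cone, $k=\dim\sigma$, the $v_i$ are vertices of $Z$ lying in $\sigma$, and the determinant is taken in $N_\sigma$. The complexity of a cone is that of the trivial subdivision of its fan of faces.
\end{defin}

\begin{rem}\label{finiterem}
For given $n$ and $c$ there are only finitely many isomorphism classes of pairs formed by a cone of dimension at most $n$ and a subdivision of complexity at most $c$. Indeed, choose linearly independent vertices spanning the ambient space of the cone. They generate a sublattice of index at most $c$, and by Cramer's rule all other vertices have coordinates in $[-c,c]$ with respect to them.
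\end{rem}

\begin{defin}
Two regular complexes $Z$ and $Z'$ differ by a \emph{$c$-flip} if they have the same vertices and are projective subdivisions, of complexity at most $c$, of one complex $\Delta$. A \emph{$c$-sequence} is a finite sequence of regular complexes, each obtained from the preceding one by an edge blowup or a $c$-flip.
\end{defin}

Thus a $c$-flip is an isomorphism in codimension one between smooth varieties, and over each cone of $\Delta$ it is taken from a finite list. We use the word ``flip'' only in this sense. There is no condition on the canonical class or on the relative Picard number.

\subsection{Statement of the main result}

\begin{theor}\label{mainth}
For every $n$ there exists $c$ with the following property. Let $\Sigma$ and $\Sigma'$ be regular conical complexes of dimension at most $n$ that have a common subdivision, for example two regular fans with the same support. Then there exist a regular complex $Z$, a $c$-sequence from $\Sigma$ to $Z$, and a $c$-sequence from $\Sigma'$ to $Z$. These sequences consist of projective subdivisions of $\Sigma$ and of $\Sigma'$, respectively.
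\end{theor}

From now on, \emph{bounded} means bounded in terms of $n$ alone.

\subsection{A reduction}

\subsubsection{Forms on complexes}
For quadratic forms we write $q\le q'$ if $q'-q$ is positive semidefinite. A \emph{form on a complex} $\Sigma$ is a collection of positive definite quadratic forms $q_\sigma$ on the spaces $N_\sigma\otimes\bfR$, compatible with restriction to faces. It induces a form on any subdivision. Inequalities between such forms are understood on each of these vector spaces.

A regular complex $\Sigma$ carries a standard form $q_\Sigma$. On a cone with coordinates $y_1,\dots,y_k$, dual to its vertices, it is
\[
q_\Sigma=y_1^2+\dots+y_k^2+(y_1+\dots+y_k)^2 .
\]
This form is even, so $q_\Sigma\ge2$ on nonzero lattice vectors. Also $y_i^2\le q_\Sigma$ for all $i$.

The following statement is proved in Section~\ref{proofsec}.

\begin{theor}\label{formth}
For every $n$ there exists $c$ such that to each regular complex $\Sigma$ of dimension at most $n$ and each form $q\ge q_\Sigma$ one can assign a resolution $Z(\Sigma,q)$ of $\Sigma$ with the following properties.
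\begin{itemize}
\item[(i)] There is a $c$-sequence from $\Sigma$ to $Z(\Sigma,q)$ that consists of projective subdivisions of $\Sigma$.
\item[(ii)] If $\sigma\in\Sigma$, $m\in M_\sigma$ and $m^2\le q_\sigma$, then $m$ does not change sign on any cone of $Z(\Sigma,q)$ contained in $\sigma$.
\item[(iii)] If $\Sigma_1$ is a resolution of $\Sigma$ and also $q\ge q_{\Sigma_1}$, then $Z(\Sigma_1,q)=Z(\Sigma,q)$.
\end{itemize}
\end{theor}

\subsubsection{Deduction of Theorem~\ref{mainth}}
Let $\Theta$ be a common subdivision of $\Sigma$ and $\Sigma'$. For each $\sigma\in\Sigma$, the cones of $\Theta$ in $\sigma$ are cut out by finitely many inequalities $m\ge0$ with $m\in M_\sigma$. Choose $\lambda\ge1$ with $m^2\le\lambda q_\Sigma$ for all of these. By (ii), $\Sigma_1=Z(\Sigma,\lambda q_\Sigma)$ subdivides $\Theta$, and hence $\Sigma'$. Next choose $\mu\ge1$ such that $q=\mu q_{\Sigma'}$ satisfies $q\ge q_{\Sigma_1}$. By (iii), $Z(\Sigma_1,q)=Z(\Sigma',q)$. By (i), this complex is reached by $c$-sequences of the required kind from $\Sigma'$ and, through $\Sigma_1$, from $\Sigma$. \qed

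\section{Proof of the main theorem}\label{proofsec}

Let $N$ be a lattice of rank $n$ with dual $M$. The only input from the geometry of numbers is the following form of Minkowski's theorem.

\begin{lem}\label{minklem}
Let $b$ be a quadratic form on $N_\bfR$ with $b\ge1$ on $N\setminus\{0\}$. Then $b$ is positive definite, and for all $w_1,\dots,w_n\in N_\bfR$,
\[
|\det(w_1,\dots,w_n)|\le n!\,\prod_i\sqrt{b(w_i)} .
\]
\end{lem}
\begin{proof}
By homogeneity and continuity, $b\ge0$. The open symmetric convex set $\{b<1\}$ contains no nonzero lattice point, so its volume is at most $2^n$. In particular $b$ is definite. For nonzero $w_i$, the closure of this set contains the convex hull of the points $\pm w_i/\sqrt{b(w_i)}$. Comparing volumes gives the inequality.
\end{proof}

\subsection{The fan of a quadratic form}
Call a quadratic form $q$ on $N_\bfR$ \emph{admissible} if $q\ge2$ on $N\setminus\{0\}$. For such $q$, set $h(u)=\sqrt{q(u)-1}$ for $u\in N\setminus\{0\}$, and $b_x=q-x^2$ for $x\in M_\bfR$. Define
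\begin{align*}
P_q&=\{x\in M_\bfR:\ x(u)\le h(u)\text{ for all }u\in N\setminus\{0\}\}\\
&=\{x\in M_\bfR:\ b_x\ge1\text{ on }N\setminus\{0\}\}.
\end{align*}
The first description shows that $P_q$ is closed and convex. The second shows that it is symmetric and that Lemma~\ref{minklem} applies to $b_x$ for $x\in P_q$. For such $x$ put
\[
S(x)=\{u\in N\setminus\{0\}:\ x(u)=h(u)\}=\{u\in N:\ b_x(u)=1,\ x(u)>0\}.
\]
The elements of $S(x)$ are minimal vectors of $b_x$, hence primitive.

\begin{lem}
The set $P_q$ is a polytope containing $0$ in its interior.
\end{lem}
\begin{proof}
We have $\{x^2\le q/2\}\subseteq P_q\subseteq\{x^2\le q\}$, so $P_q$ is a compact neighborhood of $0$. Let $x_0\in P_q$. For $x$ near $x_0$ we have $b_x\ge b_{x_0}/2$, so the condition $b_x(u)\ge1$ is automatic except for the finitely many $u$ with $b_{x_0}(u)\le2$. By compactness, finitely many of the inequalities define a polyhedron that coincides with $P_q$ on a neighborhood of $P_q$. Being convex, this polyhedron equals $P_q$.
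\end{proof}

\begin{defin}
The \emph{Voronoi fan} $\calF(q)$ is the normal fan of $P_q$. The \emph{support function} and the \emph{defect} of $q$ are the functions on $N_\bfR$ given by
\[
\varphi_q(w)=\max_{x\in P_q}x(w),\qquad e_q(w)=q(w)-\varphi_q(w)^2=\min_{x\in P_q}b_x(w).
\]
\end{defin}

The fan $\calF(q)$ is complete and projective, and its cones are the rational cones $\Cone(S(x))$ for $x\in P_q$. On $\Cone(S(x))$ we have $\varphi_q=x$ and $e_q=b_x$. Thus on each cone $e_q$ is the restriction of a quadratic form that is at least $1$ on nonzero lattice vectors and equals $1$ at the vertices.

\begin{lem}\label{complexlem}
Let $Z$ be a subdivision of a cone $\sigma\in\calF(q)$, and let $E\ge1$.
\begin{itemize}
\item[(i)] If $e_q\le E$ at the vertices of $Z$, then $Z$ has complexity at most $n!E^{n/2}$. In particular, $\sigma$ has complexity at most $n!$.
\item[(ii)] If $Z$ has complexity at most $D$, then $e_q\le(nD)^2$ at its vertices.
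\end{itemize}
\end{lem}
\begin{proof}
For (i), apply Lemma~\ref{minklem} in the lattice of each face of $\sigma$. For (ii), Cramer's rule writes any vertex of $Z$ as a combination of at most $n$ vertices of $\sigma$ with coefficients in $[-D,D]$. Now use the triangle inequality for $\sqrt{b_x}$.
\end{proof}

The next two lemmas carry the main weight of the proof.

\begin{lem}\label{signlem}
If $m\in M$ and $m^2\le q$, then $m$ does not change sign on any cone of $\calF(q)$.
\end{lem}
\begin{proof}
Otherwise there are $x\in P_q$ and $u,u'\in S(x)$ with $m(u)\ge1$ and $m(-u')\ge1$. Since $x(u)>0>x(-u')$, the open segment between $u$ and $-u'$ contains a point $w$ with $x(w)=0$. Both ends of the segment lie on the unit sphere of $b_x$, so $q(w)=b_x(w)<1$. But $m(w)\ge1$, which contradicts $m^2\le q$.
\end{proof}

\begin{lem}\label{monolem}
If $q\le q'$ are admissible, then $e_{q'}(w)\le e_q(w)$ for all $w\in N_\bfR$.
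\end{lem}
\begin{proof}
Let $w\ne0$ and choose $x\in P_q$ with $x(w)=\varphi_q(w)>0$. The form $a=q'-q+x^2$ is positive semidefinite, and $a(w)>0$. Using the associated bilinear form, put $x'=a(w,\cdot)/\sqrt{a(w)}$. By the Cauchy--Schwarz inequality, $x'^2\le a$ with equality at $w$. This says that
\[
q'-x'^2\ge q-x^2,\qquad\text{with equality at }w .
\]
Therefore $x'\in P_{q'}$, and $e_{q'}(w)\le q'(w)-x'(w)^2=e_q(w)$.
\end{proof}

\begin{lem}\label{contlem}
The value $e_q(w)$ depends continuously on the admissible form $q$. If $q'$ is admissible and close enough to $q$, then $\calF(q')$ subdivides $\calF(q)$, and $e_q=1$ at the vertices of $\calF(q')$.
\end{lem}
\begin{proof}
If $(1-\eta)q\le q'\le(1+\eta)q$, then $(q'-1)/(q-1)$ lies in $[1-2\eta,1+2\eta]$ on $N\setminus\{0\}$. So $\sqrt{1-2\eta}\,P_q\subseteq P_{q'}\subseteq\sqrt{1+2\eta}\,P_q$ for $\eta<1/2$, which gives continuity.

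For the rest it suffices to show that, for $q'$ near $q$, each of the sets $S(x')$ for $q'$ lies in one of the sets $S(x)$ for $q$. Suppose this fails for a sequence $q_j\to q$ and points $x_j\in P_{q_j}$. Passing to a subsequence, we may assume that $x_j\to x\in P_q$. Then $q_j-x_j^2\ge b_x/2$ for large $j$, so $S(x_j)$ lies in the finite set $\{u\in N:b_x(u)\le2\}$. We may therefore assume that $S(x_j)$ is independent of $j$. Passing to the limit gives $S(x_j)\subseteq S(x)$, a contradiction.
\end{proof}

\subsection{Canonical subdivisions of complexes}
Let $\Sigma$ be a regular complex and $q\ge q_\Sigma$. Each $q_\sigma$ is admissible. By Lemma~\ref{signlem} applied to the coordinates of $\sigma$, the cone $\sigma$ and its faces are unions of cones of $\calF(q_\sigma)$.

These subdivisions agree on faces. Indeed, let $\tau$ be a face of $\sigma$. Restriction of linear forms maps $P_{q_\sigma}$ into $P_{q_\tau}$, so $\varphi_{q_\sigma}\le\varphi_{q_\tau}$ on $\tau$. Conversely, any $w\in\tau$ lies in a cone $\Cone(S(x))\subseteq\tau$ of $\calF(q_\sigma)$. Writing $w=\sum_{u\in S(x)}\lambda_uu$ with $\lambda_u\ge0$, we get
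\[
\varphi_{q_\sigma}(w)=\sum\lambda_uh(u)\ge\varphi_{q_\tau}(w).
\]
So the two support functions coincide on $\tau$, and hence so do their domains of linearity.

We obtain a projective subdivision $\Sigma(q)$ of $\Sigma$ and a function $e_q$ on its support. Lemmas \ref{complexlem}--\ref{contlem} apply to them cone by cone.

\begin{exam}\label{standardexam}
For $q=q_\Sigma$ and $x=\sum y_i$ we have $b_x=\sum y_i^2$, so $S(x)$ is the set of vertices of $\sigma$. Hence $\Sigma(q_\Sigma)=\Sigma$, and the defect is $\sum y_i^2$ on each cone.
\end{exam}

\subsection{Resolutions with prescribed vertices}
Fix $\Sigma$ of dimension at most $n$ and $q\ge q_\Sigma$, and write $e=e_q$. On the span of a cone of $\Sigma(q)$ we use the Euclidean structure whose squared norm restricts to $e$ on this cone. A subdivision of $\Sigma(q)$ is \emph{acute} if any two vectors lying in one of its cones have nonnegative inner product. Acuteness is inherited by further subdivisions.

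\begin{lem}\label{acutelem}
There is a constant $C>1$, depending only on $n$, such that $\Sigma(q)$ has an acute projective resolution $A$ whose vertices satisfy $e<C$.
\end{lem}
\begin{proof}
We use only star subdivisions, so projectivity is automatic.

\emph{Step 1: Making the cones acute.} Star subdivisions at the existing vertices make $\Sigma(q)$ simplicial. Let $u_1,\dots,u_k$ be the vertices of a resulting cone and $T$ their convex hull. The $u_i$ are unit vectors, so $T$ has diameter at most $2$. A point $w=\sum w_iu_i$ of $T$ has some $w_i\ge1/k$, while Lemma~\ref{minklem} and Cramer's rule give $w_i\le k!\sqrt{e(w)}$. So all points of $T$ have norm at least $\delta=1/(n\cdot n!)$.

Choose $r$ with $2(1-1/n)^r\le\delta$, and apply barycentric subdivision $r$ times to all the simplices $T$. The small simplices have diameter at most $\delta$. For $a,a'$ in one of them,
\[
\langle a,a'\rangle\ge|a|\,(|a|-|a-a'|)\ge0,
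\]
so the cones over them form an acute subdivision. The corners of the small simplices lie in the unit ball and become integral after multiplication by $(n!)^r$. Thus $e\le(n!)^{2r}$ at the vertices of this subdivision. By Lemma~\ref{complexlem}(i), the indices of its cones are at most a bounded number $\mu$.

\emph{Step 2: Lowering the indices.} As long as some cone, with vertices $v_i$, is not regular, make the star subdivision at a primitive lattice vector $\sum\lambda_iv_i$ with $0\le\lambda_i<1$, as in \cite{KKMS}. Every maximal cone containing this vector is replaced by cones of smaller index. So the process terminates, and each maximal cone of the result has at most $\mu$ ancestors. Passing from a cone to one of its children multiplies the largest norm of a vertex by at most $n$. Hence any $C>n^{2\mu}(n!)^{2r}$ works.
\end{proof}

Fix this $C$. Let $V(q)$ and $V^\circ(q)$ be the sets of primitive lattice vectors $w$ in the support of $\Sigma$ with $e(w)\le C$ and $e(w)<C$, respectively. They are finite.

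\begin{lem}\label{insertlem}
Let $A$ be as in Lemma~\ref{acutelem}, and let $V^\circ(q)\subseteq V\subseteq V(q)$. Then there is a sequence of edge blowups of $A$ that passes through a complex with vertex set $V$ and ends with a complex with vertex set $V(q)$.
\end{lem}
\begin{proof}
List $V(q)$ so that $e$ is nondecreasing and the elements of $V$ come first. The vertices of $A$ belong to $V$. We go through the list and turn each element into a vertex, without creating any other vertices.

Suppose that all elements preceding $w$ are vertices and $w$ is not. Then $w$ lies in the relative interior of a regular cone $\tau$ with vertices $u_1,\dots,u_k$, where $k\ge2$. So $w=u_1+u_2+w'$ with $w'\in\tau$. If $w'\ne0$, acuteness gives $e(u_1+u_2)<e(w)$. Then the primitive vector $u_1+u_2$ precedes $w$ in the list but is not a vertex, which is impossible. Hence $w=u_1+u_2$, and an edge blowup inserts $w$.
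\end{proof}

\subsection{One-parameter families}
We will follow the Voronoi fan along a segment of forms. The next lemma shows that it changes only finitely many times. Its uniformity will be used in Section~\ref{moresec}.

\begin{lem}\label{timelem}
Let $q_t=(1-t)q_0+tq_1$ with $q_0,q_1$ admissible on $N_\bfR$, and let $\sigma$ be an $n$-dimensional cone. Then the set $T_\sigma=\{t\in[0,1]:\sigma\in\calF(q_t)\}$ is a union of a bounded number of intervals and points.
\end{lem}
\begin{proof}
Assume that $T_\sigma\ne\emptyset$. Let $\calB$ be the set of quadratic forms that equal $1$ at the vertices of $\sigma$ and are at least $1$ on $N\setminus\{0\}$. It is closed and nonempty. Choose independent vertices $u_1,\dots,u_n$ of $\sigma$, and let $\Omega$ be the set of nonzero lattice vectors $\sum w_iu_i$ with all $|w_i|\le2\cdot n!$. By Lemma~\ref{minklem}, the $u_i$ generate a sublattice of index at most $n!$, so $\Omega$ has bounded size. By the same lemma, every $b\in\calB$ exceeds $4$ at the nonzero lattice vectors outside $\Omega$. In particular, $\Omega$ contains the vertices of $\sigma$.

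Let $\calB'\supseteq\calB$ be the polyhedron of forms that equal $1$ at the vertices of $\sigma$ and are at least $1$ on $\Omega$. A form $b'\in\calB'$ close to $b\in\calB$ satisfies $b'\ge b/2$, so it lies in $\calB$. Thus $\calB$ is open and closed in $\calB'$, and $\calB=\calB'$.

Consequently, $t\in T_\sigma$ if and only if there is $x\in M_\bfR$ such that $b=q_t-x^2$ lies in $\calB'$, the form $x$ is positive at the vertices of $\sigma$, and no $u\in\Omega\setminus\sigma$ has both $b(u)=1$ and $x(u)>0$. This is a Boolean combination of a bounded number of polynomial inequalities of degree at most two in $(t,x)$. The set it defines has a bounded number of connected components, by the uniform finiteness of semialgebraic families, and so does its projection $T_\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{formth}}
Put $c=n!\,C^{n/2}$. By Lemma~\ref{complexlem}(i), the following holds for every $q\ge q_\Sigma$:
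\begin{itemize}
\item[$(*)$] two projective resolutions of $\Sigma(q)$ with the same vertex set $V\subseteq V(q)$ differ by a $c$-flip.
\end{itemize}
Let $Z(\Sigma,q)$ be a projective resolution of $\Sigma(q)$ with vertex set $V(q)$. It exists by Lemmas \ref{acutelem} and~\ref{insertlem}, and we choose it so that it depends only on the complex $\Sigma(q)$ and the function $e_q$.

Property (ii) follows from Lemma~\ref{signlem}. For (iii), note that each $\sigma\in\Sigma$ is covered by cones of $\Sigma_1$ of the same dimension. These have the same lattice and the same form as $\sigma$. So $\Sigma_1(q)=\Sigma(q)$, with the same defect.

It remains to prove (i). Set
\[
q_t=(1-t)q_\Sigma+tq,\qquad \Sigma_t=\Sigma(q_t),\qquad V_t=V(q_t)\qquad(0\le t\le1).
\]
The forms $q_t$ increase with $t$, so the finite sets $V_t$ increase by Lemma~\ref{monolem}. The vertices of all $\Sigma_t$ lie in $V_1$, so only finitely many cones occur in these complexes. By Lemma~\ref{timelem}, applied in each cone of $\Sigma$, there are times $0=t_0<\dots<t_k=1$ such that $\Sigma_t$ and $V_t$ are constant on each open interval $(t_{i-1},t_i)$. Choose $s_i$ in this interval. By Lemma~\ref{contlem}, the complex $\Sigma_{s_i}$ subdivides both $\Sigma_{t_{i-1}}$ and $\Sigma_{t_i}$. Continuity and monotonicity of the defect give
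\[
V_{s_i}=V_{t_{i-1}},\qquad V^\circ(q_{t_i})\subseteq V_{s_i}\subseteq V_{t_i}.
\]

By Example~\ref{standardexam}, $\Sigma$ is an acute resolution of $\Sigma_0=\Sigma$ whose vertices have defect $1$. So Lemma~\ref{insertlem} gives edge blowups from $\Sigma$ to a complex $Z_0$ with vertex set $V_0$. For $1\le i\le k$, Lemmas \ref{acutelem} and~\ref{insertlem} provide:
\begin{itemize}
\item a projective resolution $Y_i$ of $\Sigma_{s_i}$ with vertex set $V_{s_i}$;
\item a projective resolution $Z_i'$ of $\Sigma_{t_i}$ with vertex set $V_{s_i}$;
\item edge blowups from $Z_i'$ to a complex $Z_i$ with vertex set $V_{t_i}$.
\end{itemize}
All these complexes are projective over $\Sigma$. In particular, $Y_i$ is projective over $\Sigma_{t_{i-1}}$ and over $\Sigma_{t_i}$. By $(*)$ at time $t_{i-1}$, the complexes $Z_{i-1}$ and $Y_i$ differ by a $c$-flip. By $(*)$ at time $t_i$, so do $Y_i$ and $Z_i'$. Finally, $Z_k$ and $Z(\Sigma,q)$ differ by a $c$-flip, by $(*)$ at time $1$. Therefore
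\[
\Sigma,\dots,Z_0,\ Y_1,\ Z_1',\dots,Z_1,\ Y_2,\ Z_2',\dots,Z_k,\ Z(\Sigma,q)
\]
is the required $c$-sequence. This proves Theorem~\ref{formth}, and with it Theorem~\ref{mainth}. \qed

\section{More factorization theorems}\label{moresec}

\subsection{The main theorem for toric and toroidal varieties}
We work over an algebraically closed field of any characteristic. Toroidal embeddings are assumed to have no self-intersections.

\begin{theor}\label{toroidalth}
For every $n$ there is a finite list of diagrams $Y\to W\leftarrow Y'$ of projective birational toric morphisms, with $W$ affine, $Y$ and $Y'$ smooth, and $Y\dashrightarrow Y'$ an isomorphism in codimension one, for which the following holds.

Let $X$ and $X'$ be smooth $n$-dimensional toric varieties whose fans have the same support, or smooth toroidal modifications of one $n$-dimensional toroidal embedding. Then there is a smooth variety, projective over $X$ and over $X'$, that is obtained from each of them by steps of two kinds:
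\begin{itemize}
\item[(a)] blowing up the closure of a stratum of codimension two;
\item[(b)] replacing a smooth variety by another one with which it has a common contraction, locally over which the diagram is modeled on the product of a diagram from the list with a torus.
\end{itemize}
No step changes the open stratum.
\end{theor}
\begin{proof}
Apply Theorem~\ref{mainth} to the complexes of $X$ and $X'$. By \cite[Chapters I and II]{KKMS}, subdivisions give toroidal modifications, which are smooth if the subdivision is regular and projective if it is projective. Edge blowups give steps (a). A $c$-flip over $\Delta$ gives a step (b), whose local models are indexed by the cones of $\Delta$. They belong to a finite list by Remark~\ref{finiterem}.
\end{proof}

\subsection{Applications}
Fix a Euclidean norm $|\cdot|$ on $M_\bfR$ and the dual norm on $N_\bfR$. A fan is \emph{pure} if its maximal cones have dimension $n$. The \emph{weight} of a pure regular fan is the largest norm of a coordinate $y_i\in M$ of one of its maximal cones. These coordinates are the characters by which the torus acts on the cotangent spaces at its fixed points.

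\begin{lem}\label{weightlem}
Let $\tau$ be a regular $n$-dimensional cone contained in a cone of $\calF(q)$, and assume that $e_q\le E$ at its vertices. Then each coordinate $y$ of $\tau$ satisfies $y^2\le(n!)^2E^{n-1}q$.
\end{lem}
\begin{proof}
Let $\tau\subseteq\Cone(S(x))$. We have $y(w)=\pm\det(w,v_2,\dots,v_n)$ for suitable vertices $v_i$ of $\tau$. Apply Lemma~\ref{minklem} to $b_x$, and use $b_x\le q$.
\end{proof}

\subsubsection{Resolution with linear growth of weights}

\begin{theor}\label{resth}
For every $n$ there exists $c$ with the following property. If the elements of $M$ of norm at most $R$ span $M_\bfR$, then there is a complete regular projective fan of weight at most $cR$ such that no $m\in M$ with $|m|\le R$ changes sign on any of its cones.
\end{theor}
\begin{proof}
For $u\in N\setminus\{0\}$, some $m\in M$ of norm at most $R$ has $|m(u)|\ge1$, so $R|u|\ge1$. Hence $q=2R^2|\cdot|^2$ is admissible. The proof of Lemma~\ref{acutelem} applies without change to $\calF(q)$, and gives a projective resolution whose vertices satisfy $e_q<C$. Lemmas \ref{signlem} and~\ref{weightlem} finish the proof.
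\end{proof}

\subsubsection{The length of a factorization}
From now on $N=\bfZ^n$ with the standard norm.

\begin{theor}\label{boundth}
For every $n$ there exists $c$ with the following property. Let $\Sigma$ and $\Sigma'$ be pure regular fans with the same support, both of weight at most $R$.
\begin{itemize}
\item[(i)] The $c$-sequences of Theorem~\ref{mainth} can be chosen to consist of at most $cR^{n(n-1)}$ fans, each of weight at most $cR$.
\item[(ii)] The fans $\Sigma$ and $\Sigma'$ are connected by at most $cR^{n(n-1)}$ blowups and blowdowns, through regular fans of weight at most $cR$.
\end{itemize}
\end{theor}

The proof uses two known results. By \cite{DRS}, the number of bases of $\bfZ^n$ that consist of vectors of norm at most $T$ is $O(T^{n(n-1)})$. By the equivariant weak factorization theorem \cite[Theorem~0.3.1 and the remarks after it]{AKMW}, an equivariant birational map of smooth complete complex varieties that is an isomorphism on an invariant open set $U$ is a composition of equivariant blowups and blowdowns with smooth centers disjoint from $U$. The second result is needed only for (ii), and only for finitely many maps in each dimension.

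\begin{lem}\label{locallem}
For all $n$ and $D$ there exists $D'$ such that the following holds for any cone $\tau$ of dimension at most $n$ and complexity at most $D$.
\begin{itemize}
\item[(i)] Any resolution of $\partial\tau$ of complexity at most $D$ extends to a resolution of $\tau$ of complexity at most $D'$.
\item[(ii)] Two resolutions of $\tau$ of complexity at most $D$ that agree on $\partial\tau$ are connected by at most $D'$ blowups and blowdowns that do not affect $\partial\tau$, through resolutions of complexity at most $D'$.
\end{itemize}
\end{lem}
\begin{proof}
As in Remark~\ref{finiterem}, there are only finitely many cases, so it suffices to prove both claims without the bounds. Assume that $\dim\tau\ge2$, and choose a lattice vector $u$ in the interior of $\tau$. For (i), take the cone from $u$ over the given resolution of $\partial\tau$, and resolve it as in Step~2 of Lemma~\ref{acutelem}. This does not affect regular cones.

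For (ii), the same construction with $-u$ gives a regular fan $\Theta$ in $N_\tau$ whose support is the closure of the complement of $\tau$. It completes both resolutions. Apply equivariant weak factorization, with $U$ the toric variety of $\Theta$. The centers are disjoint unions of orbit closures, and we treat their components one at a time.
\end{proof}

\begin{lem}\label{gluelem}
For all $n$ and $D$ there exists $L$ such that the following holds. Let $Z$ and $Z'$ be resolutions, of complexity at most $D$, of a fan $\Delta$ in $\bfR^n$, and assume that they agree on a subfan $\Delta_0$. Then they are connected by at most $L\cdot\#(\Delta\setminus\Delta_0)$ blowups and blowdowns, through resolutions of $\Delta$ of complexity at most $L$.
\end{lem}
\begin{proof}
In this proof, bounds may also depend on $D$. Let $k$ be the least dimension of a cone of $\Delta\setminus\Delta_0$. We use descending induction on $k$, the case $\Delta=\Delta_0$ being trivial. Let $\Delta_1$ be obtained by adding to $\Delta_0$ all $k$-dimensional cones $\tau$ of $\Delta\setminus\Delta_0$.

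For each such $\tau$, connect $Z|_\tau$ to $Z'|_\tau$ by a sequence $Z_\tau^0,\dots,Z_\tau^\ell$ as in Lemma~\ref{locallem}(ii). After inserting repetitions, we may assume that $\ell\ge1$ is bounded and independent of $\tau$, and that for each $j$ the nontrivial steps from $Z_\tau^j$ to $Z_\tau^{j+1}$ are either all blowups or all blowdowns. For fixed $j$, the $Z_\tau^j$ and $Z|_{\Delta_0}$ form a resolution of $\Delta_1$. Applying Lemma~\ref{locallem}(i) in order of increasing dimension, extend it to a resolution $W_j$ of $\Delta$ of bounded complexity. We take $W_0=Z$ and $W_\ell=Z'$.

Suppose that the steps from $j$ to $j+1$ are blowups; the other case is symmetric. Perform them on $W_j$. There is at most one for each $\tau$, and each cone of $\Delta$ has a bounded number of faces, so the result still has bounded complexity. It agrees with $W_{j+1}$ on $\Delta_1$, so the induction hypothesis connects the two. Summing over $j$ gives the claim.
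\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundth}]
Let $q=(n^2+n)R^2|\cdot|^2$. Then $q\ge q_\Sigma$ and $q\ge q_{\Sigma'}$. Both $\Sigma(q)$ and $\Sigma'(q)$ are the restriction of $\calF(q)$ to the common support, and they have the same defect. Hence $Z(\Sigma,q)=Z(\Sigma',q)$. We use the notation of the proof of Theorem~\ref{formth} for $\Sigma$; the fan $\Sigma'$ is treated in the same way. Since $q_t\le q$, Lemmas \ref{complexlem}(ii) and~\ref{weightlem} show that any resolution of any $\Sigma_t$ of bounded complexity has weight $O(R)$. All the regular fans below are of this kind, so it remains to count the steps.

\emph{Step 1: Counting cones.} Using Lemma~\ref{locallem}(i) and induction on dimension, choose for every rational cone $\sigma\subset\bfR^n$ of complexity at most $n!$ a resolution $\sigma^r$ of bounded complexity. We make the choices compatible with faces, and take $\sigma^r=\sigma$ if $\sigma$ is regular. They define resolutions $\Sigma_t^r$ of all the $\Sigma_t$.

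Let $\sigma$ be a maximal cone of some $\Sigma_t$, and let $\tau$ be a maximal cone of $\sigma^r$. The coordinates of $\tau$ form a basis of $M$ whose elements have norm $O(R)$, and they take bounded values at the vertices of $\sigma$. So each such basis arises from a bounded number of cones $\sigma$. By \cite{DRS}, the fans $\Sigma_t$ for $0\le t\le1$ have $O(R^{n(n-1)})$ maximal cones altogether. By Lemma~\ref{timelem}, there are also $O(R^{n(n-1)})$ pairs $(\sigma,t)$ in which $t$ is a boundary point of $\{s:\sigma\in\Sigma_s\}$.

\emph{Step 2: Proof of (i).} The fan $Z(\Sigma,q)$ has weight $O(R)$, so it has $O(R^{n(n-1)})$ maximal cones and vertices. This bounds the number of edge blowups, and also the number of times at which $V_t$ changes. Together with Step~1, it shows that we can take $k=O(R^{n(n-1)})$. The number of flips is $2k+1$.

\emph{Step 3: Proof of (ii).} We have $\Sigma_0^r=\Sigma$, and $\Sigma(q)^r$ is the same for $\Sigma$ and $\Sigma'$. So it suffices to connect $\Sigma_s^r$ to $\Sigma_t^r$ whenever $s=s_i$ and $t\in\{t_{i-1},t_i\}$. Both are resolutions of $\Sigma_t$. By Lemma~\ref{contlem}, $e_{q_t}=1$ at the vertices of $\Sigma_s$. Each vertex of $\Sigma_s^r$ is a combination, with bounded coefficients, of at most $n$ vertices of a cone of $\Sigma_s$ containing it. So $\Sigma_s^r$ has bounded complexity over $\Sigma_t$ by Lemma~\ref{complexlem}(i).

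The two resolutions agree on the subfan $\Sigma_s\cap\Sigma_t$. Every other cone of $\Sigma_t$ is a face of a maximal cone $\sigma\in\Sigma_t\setminus\Sigma_s$. So Lemma~\ref{gluelem} connects the resolutions using a bounded number of steps for each such $\sigma$. The pair $(\sigma,t)$ is among those counted in Step~1, and it is used for at most two values of $s$. The total length is therefore $O(R^{n(n-1)})$.
\end{proof}

\subsubsection{Optimality}

\begin{prop}\label{lowerprop}
For every $n\ge2$ there exists $\epsilon>0$ such that, for all large $R$, some complete regular projective fan of weight at most $R$ cannot be connected to the fan of $(\bfP^1)^n$ by fewer than $\epsilon R^{n(n-1)}$ blowups, blowdowns and flips.
\end{prop}
\begin{proof}
Each step changes the number of vertices by at most one. By the proof of Theorem~\ref{resth}, and after rescaling $R$, it suffices to show that for $q=2R^2|\cdot|^2$ the number $K$ of vertices of $\calF(q)$ is at least a positive constant times $R^{n(n-1)}$.

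We have $h(u)\ge R|u|$. Let $\Cone(S(x))$ be a maximal cone and $g$ its shortest vertex. For any vertex $u$ of this cone, the vector $a=u/h(u)-g/h(g)$ satisfies $x(a)=0$. Hence
\[
\sqrt{q(a)}=\sqrt{b_x(a)}\le\frac1{h(u)}+\frac1{h(g)}\le\frac2{R|g|}.
\]
On the other hand, $q(g/h(g))>1$. So for $R\ge4$ the cone lies within an angle $O(1/(R|g|))$ of $g$. The maximal cones cover $\bfR^n$, and therefore
\[
R^{n-1}=O\Big(\sum_g|g|^{-(n-1)}\Big),
\]
where the sum is over all vertices of $\calF(q)$. The $j$-th shortest nonzero vector of $\bfZ^n$ has length at least a positive constant times $j^{1/n}$. So the sum is $O(K^{1/n})$, and the claim follows.
\end{proof}

\end{document}
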